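# Decomposition of smooth positons of the focusing modified Korteweg–de Vries equation, uniformly in the order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The smooth $n$-positon of the focusing modified Korteweg–de Vries (mKdV) equation is expressed through the eigenvalues of a Hankel matrix. With this representation it is shown that, for all $n$ and all $|t|\ge Kn$, the $n$-positon is a sum of $n$ single solitons of alternating sign, up to an error $Cn/t^2$ on the whole line. The constants $K$ and $C$ are absolute. The trajectories and phase shifts are determined by a convergent series. Two sharp time scales follow. The positon separates into $n$ solitons if and only if $|t|/n\to\infty$. The known logarithmic trajectories, however, become accurate only when $|t|/(n^2\log n)\to\infty$.

## 1 Introduction

The focusing mKdV equation
$$q_t=\tfrac14q_{xxx}+\tfrac32q^2q_x \tag{1}$$
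is one of the basic integrable models of nonlinear waves. Its solitons are $\pm2\lambda\,\mathrm{sech}\,2(\lambda x+\lambda^3t)$, and a multi-soliton with distinct eigenvalues breaks up into such waves at large times. When the eigenvalues coalesce, the constituents share one velocity and separate only logarithmically.

Matveev [2] introduced positons as singular degenerate solutions of the KdV equation. Xing, Wu, Mihalache and He [1] constructed smooth $n$-positons of (1) by a degenerate Darboux transformation. For $n=2,3$ they proposed decompositions into single solitons, with phase shifts $\frac14\ln(64t^2)$ and $\frac14\ln(1024t^4)$. These solutions are also known as multiple-pole solutions [3]. For an arbitrary *fixed* order, the long-time decomposition was obtained by Schiebold for the sine-Gordon and nonlinear Schrödinger (NLS) equations [4,5], and by Zhang and Ling for the Hirota equation [6]. Bilman and Buckingham [7] and Bilman, Buckingham and Wang [8] treated a different limit for the NLS equation, namely $n\to\infty$ with $x/n$ and $t/n$ fixed. In part of that regime they found modulated elliptic waves.

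The fixed-order results do not say how large $t$ must be in terms of $n$, and the large-order results do not let $t/n$ grow. The aim of this paper is a decomposition of the $n$-positon of (1) that is uniform in $n$, $x$ and $t$, and that holds from the earliest possible time scale $|t|\sim n$ onward.

In Section 2 the degenerate Darboux transformation is put in Hankel form. In Section 3 the eigenvalues of the Hankel matrix are estimated uniformly in $n$, and the decomposition, trajectories and phase shifts are derived. Section 4 compares the results with earlier work.

Throughout, $n\ge2$. The constants $c$, $C$ and those implied by $O(\cdot)$ and $\asymp$ are absolute, while $O_n(\cdot)$ allows dependence on $n$.

## 2 The Hankel form of the degenerate Darboux transformation

By scaling, we take the eigenvalue $\lambda_1=1$. Put $\theta(\lambda)=2\lambda x+2\lambda^3t$. The first row of the $n$-fold Darboux matrix is $(P(\lambda),Q(\lambda))$, where $P$ is monic of degree $n$ and $Q=Q_{n-1}\lambda^{n-1}+\cdots+Q_0$. For the zero seed and coalescing eigenvalues, the kernel conditions of [1] become
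$$P(\lambda)e^{\theta(\lambda)}+Q(\lambda)=O_n\big((\lambda-1)^n\big),\qquad Q(-\lambda)e^{\theta(\lambda)}-P(-\lambda)=O_n\big((\lambda-1)^n\big) \tag{2}$$
as $\lambda\to1$, with $x,t$ fixed. The $n$-positon is $q_n=-2Q_{n-1}$. By Cramer's rule, this is the quotient of determinants given in [1].

Let $S$ be the $n\times n$ shift, $Se_j=e_{j+1}$, $Se_n=0$. Let $J$ be the reversal, $Je_j=e_{n+1-j}$, and let $b=(1,\dots,1)^T$. Define
$$A=(I+S)(I-S)^{-1}=I+2(S+\dots+S^{n-1}),\qquad M=A-I,\qquad \Gamma=Je^{\theta(A)}.$$
The matrix $M$ is nilpotent, and $\Gamma$ is an invertible real symmetric Hankel matrix.

**Lemma 1.** *The system (2) has a unique solution for all real $x,t$, and*
$$q_n=4\,b^T\Gamma(I+\Gamma^2)^{-1}b. \tag{3}$$

*Proof.* Put $w=(\lambda-1)/(\lambda+1)$ and write
$$\frac{P(\lambda)}{(\lambda+1)^n}=1+(1-w)\hat P(w),\qquad \frac{Q(\lambda)}{(\lambda+1)^n}=(1-w)\hat Q(w),$$
where $\hat P,\hat Q$ are polynomials of degree less than $n$. Identify power series modulo $w^n$ with their coefficient vectors. Then multiplication by $\lambda$ is $A$, the series $1/(1-w)$ is $b$, and $Q_{n-1}=2b^T\hat Q$. Since $\lambda\to-\lambda$ sends $w$ to $1/w$,
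$$\frac{P(-\lambda)}{(\lambda+1)^n}=(-1)^n\big[w^n-(1-w)J\hat P\big],\qquad \frac{Q(-\lambda)}{(\lambda+1)^n}=(-1)^{n+1}(1-w)J\hat Q .$$
Thus (2) reads $e^{\theta(A)}(b+\hat P)+\hat Q=0$ and $e^{\theta(A)}J\hat Q=J\hat P$. With $y=J\hat Q$, these equations are equivalent to $\hat P=\Gamma y$ and $(I+\Gamma^2)y=-\Gamma b$. Finally, $q_n=-4b^Ty$. ∎

Set
$$\nu_j=n+1-2j,\qquad N=-\tfrac12\,\mathrm{diag}(\nu_1,\dots,\nu_n).$$
From $JAJ=A^T$, $[N,S]=S$ and $(Ab)_j=2j-1$ we get
$$A+A^T=2bb^T,\qquad \Gamma A=A^T\Gamma, \tag{4}$$
$$[N,A]=M+\tfrac12M^2,\qquad Nb=\tfrac12(Ab-nb). \tag{5}$$
The commutator in (5) commutes with $A$, and $JNJ=-N$. Hence
$$N\Gamma+\Gamma N=-\Gamma W,\qquad W=\theta'(A)\big(M+\tfrac12M^2\big). \tag{6}$$
Identities (4)–(6) hold for every polynomial $\theta$, real or complex.

Since $\Gamma_x=2\Gamma A$, Eq. (4) gives $(\Gamma^2)_x=4\Gamma bb^T\Gamma\ge0$. So the singular values of $\Gamma$ are nondecreasing in $x$. By (3),
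$$|q_n|\le4n\min(\|\Gamma\|_2,\|\Gamma^{-1}\|_2). \tag{7}$$

Suppose that $\Gamma$ has simple eigenvalues $\sigma_j$, with orthonormal eigenvectors $f_j$. Then $\partial_x\sigma_j=2\sigma_j(b^Tf_j)^2$ by (4), and (3) becomes the exact identity
$$q_n=\sum_{j=1}^n\mathrm{sgn}(\sigma_j)\,(\partial_xh_j)\,\mathrm{sech}\,h_j,\qquad h_j=\log|\sigma_j|. \tag{8}$$

Describing solitons by the eigenvalues of such a matrix goes back to Ruijsenaars and Schneider [9]; see also [10,11]. The task here is to control the eigenvalues uniformly in $n$.

## 3 The decomposition of the $n$-positon solutions

Put $a=x+3t$, $u=1/(4a)$ and $\rho=t/a$. Then
$$\theta(1+\mu)=2(x+t)+\frac{\psi(\mu)}u,\qquad \psi(\mu)=\tfrac12\mu+\tfrac12\rho\,(3\mu^2+\mu^3). \tag{9}$$
Therefore $\Gamma=e^{2(x+t)}\hat\Gamma$, where $\hat\Gamma=Je^{\psi(M)/u}$.

We study $\hat\Gamma$ for *complex* $u\neq0$ and for all $\psi$ in the convex set
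$$\Psi=\Big\{\tfrac12\mu+\sum_{k=2}^{n+1}\psi_k\mu^k:\ \psi_k\in\mathbb C,\ \sum_k k|\psi_k|<7\Big\}.$$
Until the end of Proposition 3, $\sigma_j$ denotes an eigenvalue of $\hat\Gamma$. The first step is a fixed-order computation.

**Lemma 2.** *There is $u_n>0$ such that, for $0<|u|<u_n$ and $\psi\in\Psi$, the eigenvalues of $\hat\Gamma$ are*
$$\sigma_j=(-1)^{j-1}\frac{(j-1)!}{(n-j)!}\,u^{-\nu_j}e^{g_j(u,\psi)},\qquad j=1,\dots,n. \tag{10}$$
*Each $g_j$ is holomorphic, also at $u=0$. Its Taylor coefficients in $u$ are polynomials in the $\psi_k$, and*
$$g_j=\tfrac12(1+4\psi_2)(3\nu_j^2-n^2+1)\,u+O_n(u^2). \tag{11}$$

*Proof.* Define polynomials $p_l(u,\psi)$ by
$$\sum_l p_lw^l=\exp\Big[\frac1u\,\psi\Big(\frac{2uw}{1-uw}\Big)\Big],$$
with $p_l=0$ for $l<0$. With the convention $1/l!=0$ for $l<0$,
$$\hat\Gamma_{jk}=u^{-(\nu_j+\nu_k)/2}p_{n+1-j-k},\qquad p_l=\frac1{l!}+\frac{(1+4\psi_2)u}{(l-2)!}+O_n(u^2).$$
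Let $\Delta_m=\det(p_{n+1-j-k})_{j,k\le m}$ and $\Delta_0=1$. We use the Vandermonde evaluation
$$\det\Big(\frac1{(l_k-j+1)!}\Big)_{j,k\le m}=\frac{\prod_{i<k}(l_k-l_i)}{\prod_k l_k!}.$$
Taking $l_k=n-k$ gives $\Delta_m|_{u=0}=\prod_{j\le m}(-1)^{j-1}(j-1)!/(n-j)!\ne0$.

The term of order $u$ arises by lowering one $l_k$ by $2$. Only $k=m$ and $k=m-1$ give nonzero determinants. Their ratios to $\Delta_m|_{u=0}$ are
$$\tfrac12m(m+1)(n-m)(n-m-1)\quad\text{and}\quad-\tfrac12m(m-1)(n-m)(n-m+1).$$
Adding them, we obtain
$$\Delta_m=\Delta_m|_{u=0}\,\big[1+(1+4\psi_2)\,m(n-m)(n-2m)\,u+O_n(u^2)\big]. \tag{12}$$

The sum of the principal $m\times m$ minors of $\hat\Gamma$ is $u^{-\nu_1-\dots-\nu_m}(\Delta_m+u^2\cdot\text{polynomial})$. Substitute $\sigma=u^{-\nu_j}\zeta$ in the characteristic equation and remove a power of $u$. This gives
$$\zeta^{n-j}(\Delta_{j-1}\zeta-\Delta_j)+u^2\cdot\text{polynomial}=0 .$$
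At $u=0$ the nonzero root is simple and independent of $\psi$. The implicit function theorem gives a holomorphic root $\zeta=\Delta_j/\Delta_{j-1}+O_n(u^2)$, whose Taylor coefficients are polynomials in the $\psi_k$. Now (12) yields (10) and (11). ∎

Lemma 2 gives no useful information on $u_n$. The key point is that $u_n$ can be taken of order $1/n$.

**Proposition 3.** *There is an absolute constant $c_0>0$ such that every $g_j$ extends holomorphically to $\{|u|<c_0/n\}\times\Psi$. On this set (10) holds for $u\neq0$, and*
$$|g_j|\le Cn^2|u|,\qquad |g_{j+1}-g_j|\le Cn|u|. \tag{13}$$

*Proof.* Let $0<\delta\le1/8$. Order the eigenvalues by decreasing modulus and put $r_j=-\sigma_{j+1}/\sigma_j$.

If all $|r_j|\le\delta^2$, the eigenvalues are simple. Since $\hat\Gamma$ is complex symmetric, it then has eigenvectors with $f_j^Tf_k=\delta_{jk}$. Put $\beta_j=b^Tf_j$. We call $(u,\psi)$ *$\delta$-good* if
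$$|r_j|\le\delta^2\quad\text{and}\quad|\beta_j^2-1|\le\delta\qquad\text{for all }j.$$

We first show that there are absolute constants $\delta_0$ and $C_1$ such that every $\delta$-good point with $\delta\le\delta_0$ satisfies
$$|\beta_j^2-1|\le C_1(n|u|+\delta^2),\qquad |r_m|\le C_1\min(m,n-m)\,|u|\,\delta. \tag{14}$$

*Step 1: the matrices in the eigenbasis.* In this proof, $X_{jk}$ means $f_j^TXf_k$. This change of basis preserves products, transposes and traces. By (4) and (6),
$$A_{jk}=\frac{2\beta_j\beta_k\sigma_k}{\sigma_j+\sigma_k},\qquad N_{jk}=N_{kj}=-\frac{\sigma_kW_{kj}}{\sigma_j+\sigma_k}. \tag{15}$$
Thus $M_{jj}=\beta_j^2-1$. Moreover, $|A_{jk}|\le3$ for all $j,k$, and $|A_{jk}|\le3\delta^{2(k-j)}$ for $k>j$.

The norm $\|X\|=\max_j\sum_k|X_{jk}|\delta^{j-k}$ is submultiplicative, and these bounds give $\|M\|\le8\delta$. Since $uW=\psi'(M)(M+\frac12M^2)$ and $\psi\in\Psi$,
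$$\|uW-\tfrac12M\|\le C\delta^2. \tag{16}$$
In particular, $|uW_{kj}|\le C\delta^{1-d}$ when $d=k-j\ge1$. Then (15) and (16) give
$$|uN_{jk}|\le C|\sigma_k/\sigma_j|\,\delta^{1-d}\le C\delta^{1+d},\qquad uN_{jj}=-\tfrac14(\beta_j^2-1)+O(\delta^2). \tag{17}$$

*Step 2: the amplitudes.* The second identity in (5) reads
$$\sum_kN_{jk}\beta_k=\tfrac12\sum_kA_{jk}\beta_k-\tfrac n2\beta_j .$$
The right side is $O(n)$. By (17), the terms with $k\ne j$ on the left sum to $O(\delta^2/|u|)$. As $|\beta_j|\asymp1$, it follows that $|uN_{jj}|\le C(n|u|+\delta^2)$. The last relation in (17) now gives the first bound in (14).

*Step 3: the gaps.* Sum the first $m$ diagonal entries of the first identity in (5). The terms with both indices at most $m$ cancel, leaving
$$\sum_{j\le m<k}N_{jk}(A_{kj}-A_{jk})=\sum_{j\le m}\big(M+\tfrac12M^2\big)_{jj}. \tag{18}$$
Each diagonal entry on the right is $O(\delta)$. All $n$ of them sum to zero, because $M$ is nilpotent. So the right side is $O(\min(m,n-m)\delta)$.

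On the left, (15) and (16) give
$$uW_{m+1,m}=\beta_m\beta_{m+1}(1+O(\delta)),\qquad N_{m,m+1}=\frac{r_mW_{m+1,m}}{1-r_m},$$
$$A_{m+1,m}-A_{m,m+1}=2\beta_m\beta_{m+1}(1+O(\delta^2)).$$
The term $(j,k)=(m,m+1)$ is therefore $(2r_m/u)(1+O(\delta))$.

For each $d\ge2$ there are at most $d$ terms with $k-j=d$. For these, $|\sigma_k/\sigma_j|\le|r_m|\delta^{2(d-1)}$, so by (17) each term is at most $C|r_m/u|\,\delta^{d-1}$. The whole left side of (18) is thus $(2r_m/u)(1+O(\delta))$. This proves the second bound in (14).

*Step 4: continuation.* Choose $\delta=Bn|u|$ with $B=\max(3,4C_1)$. Take $c_0$ so small that $Bc_0\le\min(\delta_0,\frac18,\frac1{4C_1})$. Consider the good points in the connected set $\{0<|u|<c_0/n\}\times\Psi$.

They form a closed subset. Indeed, the eigenvalues are nonzero and remain separated in a limit, so the spectral projections converge.

They also form an open subset. At a good point, (14) gives the strictly better bounds $|\beta_j^2-1|\le\delta/2$ and $|r_j|\le\delta^2/2$.

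To see that good points exist, differentiate a simple eigenvalue in $u$:
$$u\,\partial_u\log\sigma_j=-\psi(M)_{jj}/u. \tag{19}$$
For $\psi=\mu/2$, Lemma 2 and (19) give $\beta_j^2-1=2\nu_ju+O_n(u^2)$. Lemma 2 also gives $r_j=j(n-j)u^2(1+O_n(u))$. So $(u,\mu/2)$ is good for small $u$.

Hence every point is good. The eigenvalues have distinct moduli, so they are single-valued holomorphic functions. By Lemma 2, $u^{\nu_j}\sigma_j$ extends to $u=0$ and has no zeros. Its normalized logarithm extends $g_j$.

*Step 5: the bounds.* By (19) and $\|M\|\le8Bn|u|$,
$$|u\,\partial_ug_j|=|\nu_j-\psi(M)_{jj}/u|\le Cn .$$
The Schwarz lemma gives $|\partial_ug_j|\le Cn^2$, and hence the first bound in (13). Next, by (10) and (14),
$$|e^{g_{m+1}-g_m}|=\frac{|r_m|}{m(n-m)|u|^2}\le 2BC_1 .$$
Since $g_{m+1}-g_m$ vanishes at $u=0$, the Borel–Carathéodory inequality gives the second bound in (13), after halving $c_0$. ∎

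We now return to real $x$ and $t$. Define
$$\varepsilon_j=(-1)^{j-1}(\mathrm{sgn}\,t)^{n-1},\qquad \Lambda=\log\frac{|t|}n,$$
and the logarithmic trajectories
$$y_j=-t+\ell_j,\qquad \ell_j=-\frac{\nu_j}2\log|8t|+\frac12\log\frac{(n-j)!}{(j-1)!}. \tag{20}$$

**Theorem.** *There is an absolute constant $K$ such that the following statements hold for all $n\ge2$ and all $|t|\ge Kn$.*

**(a) Phases.** *On the interval $\mathcal I=\{x:|x+t|\le|t|\}$ we have exactly $q_n=\sum_j\varepsilon_j(\partial_xh_j)\,\mathrm{sech}\,h_j$, where $a=x+3t$ and*
$$h_j=2(x+t)+\nu_j\log|4a|+\log\frac{(j-1)!}{(n-j)!}+\sum_{k\ge1}\frac{c_{j,k}(t/a)}{a^k}. \tag{21}$$
*The $c_{j,k}$ are polynomials with $|c_{j,k}(\rho)|\le n(Cn)^k$ for $|\rho|\le1$, and the series converges. Its first coefficient is $c_{j,1}(\rho)=\frac18(1+6\rho)(3\nu_j^2-n^2+1)$.*

**(b) Decomposition.** *Each $h_j$ has exactly one zero $x_j(t)$ in $\mathcal I$. Put $\kappa_j=\frac12\partial_xh_j(x_j)$. Then*
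$$\kappa_j=1+\frac{\nu_j}{2(x_j+3t)}+O\Big(\frac{n^2}{t^2}\Big), \tag{22}$$
$$\sup_{x\in\mathbb R}\Big|q_n(x,t)-\sum_{j=1}^n2\varepsilon_j\kappa_j\,\mathrm{sech}\,2\kappa_j(x-x_j)\Big|\le\frac{Cn}{t^2}. \tag{23}$$

**(c) Trajectories and phase shifts.** *We have*
$$x_{j+1}-x_j=\Big(1+O\Big(\frac n{|t|}\Big)\Big)\log\frac{8|t|}{\sqrt{j(n-j)}}, \tag{24}$$
$$x_j=y_j-\frac{2\nu_j\ell_j+3\nu_j^2-n^2+1}{8t}+O\Big(\frac{n^3\Lambda^2}{t^2}\Big). \tag{25}$$
*In particular,*
$$x_j=y_j+\frac{\nu_j^2\Lambda}{8t}+O\Big(\frac{n^2}{|t|}\Big). \tag{26}$$

*Proof.* We enlarge $K$ finitely many times below. Note that $n/|t|=e^{-\Lambda}$.

(a) On the complex disc $|x+t|<\frac54|t|$ we have $|\rho|<\frac43$ and $|u|<1/(3|t|)<c_0/n$. So the polynomial in (9) belongs to $\Psi$, and $\gamma_j(x):=g_j(u,\psi)$ is holomorphic on this disc. It is real for real $x$. Statement (a) follows from (8), (10), (11) and Cauchy's estimates in $u$.

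(b) By (13) and Cauchy's estimates in $x$, on $\mathcal I$ we have
$$\gamma_j=O(n^2/|t|),\qquad\gamma_j'=O(n^2/t^2),\qquad\gamma_j''=O(n^2/|t|^3).$$
Consequently,
$$h_j'=2+\frac{\nu_j}a+O\Big(\frac{n^2}{t^2}\Big)\in\Big[\frac32,\frac52\Big],\qquad h_j''=O\Big(\frac n{t^2}\Big). \tag{27}$$

For $\nu_j>0$, the ratio $(n-j)!/(j-1)!$ is the product of the $\nu_j$ integers $j,\dots,n-j$. Pairing $i$ with $n-i$ shows that their geometric mean lies between $((n-1)!)^{1/(n-1)}\ge n/(2e)$ and $n/2$. Since $\ell_{n+1-j}=-\ell_j$, for every $j$ we get
$$\ell_j=-\tfrac12\nu_j(\Lambda+O(1)). \tag{28}$$
With $\xi=x+t$, Eq. (21) becomes
$$h_j=2(\xi-\ell_j)+\nu_j\log\Big(1+\frac\xi{2t}\Big)+\gamma_j=2\xi+O(n\Lambda). \tag{29}$$
For large $K$, it follows that $h_j\le-|t|$ at the left end of $\mathcal I$ and $h_j\ge|t|$ at the right end. By (27) there is a unique zero $x_j$, and (22) holds. Also $|x_j+t|\le Cn\Lambda\le|t|/4$.

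By (13) and (21),
$$(h_j-h_{j+1})(x_j)=2\log\frac{8|t|}{\sqrt{j(n-j)}}+O\Big(\frac{n\Lambda}{|t|}\Big).$$
By the mean value theorem, the left side also equals $(x_{j+1}-x_j)(2+O(n/|t|))$. The logarithm on the right is at least $\Lambda+\log16$. This proves (24), and shows that $x_{j+1}-x_j\ge\Lambda\ge1$ for large $K$.

Let $x\in\mathcal I$ and $z=x-x_j$. By (27),
$$h_j'=2\kappa_j+O(n|z|/t^2),\qquad h_j=2\kappa_jz+O(nz^2/t^2).$$
Both $h_j$ and $2\kappa_jz$ have the sign of $z$, and both have modulus at least $\frac32|z|$. Therefore
$$|h_j'\,\mathrm{sech}\,h_j-2\kappa_j\,\mathrm{sech}\,2\kappa_jz|\le C\frac n{t^2}(|z|+z^2)e^{-3|z|/2}\le C\frac n{t^2}e^{-|z|}.$$
The centres are at least one unit apart, so summing over $j$ gives (23) on $\mathcal I$.

Outside $\mathcal I$, the monotonicity of the singular values and (7) give $|q_n|\le4ne^{-|t|}$. The soliton sum is also $O(ne^{-|t|})$ there, because $|x-x_j|\ge\frac34|t|$. This completes (23).

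(c) It remains to prove (25) and (26). At $\xi_j=x_j+t$, Eq. (29) gives
$$\xi_j-\ell_j=-\frac{\nu_j\xi_j}{4t}-\frac{\gamma_j(x_j)}2+O\Big(\frac{n^3\Lambda^2}{t^2}\Big).$$
In particular, $\xi_j-\ell_j=O(n^2\Lambda/|t|)$, so $\xi_j$ may be replaced by $\ell_j$ on the right. By (a),
$$\gamma_j(x_j)=\frac{3\nu_j^2-n^2+1}{4t}+O\Big(\frac{n^3\Lambda}{t^2}\Big).$$
This proves (25). Finally, (26) follows from (28) and the boundedness of $\Lambda^2e^{-\Lambda}$. ∎

Since $h_j'\ge3/2$, truncating (21) after $k$ terms locates every $x_j$ to within $O(n(Cn/|t|)^{k+1})$. The coefficients are computed recursively from the characteristic equation in Lemma 2.

We next show that the time scales are sharp. For $\mathbf z=(z_1,\dots,z_n)$, write
$$U_{\mathbf z}(x)=\sum_j2\varepsilon_j\,\mathrm{sech}\,2(x-z_j).$$

**Corollary.** *For $|t|\ge Kn$, with $K$ sufficiently large,*
$$\|q_n-U_{\mathbf x}\|_\infty\asymp\frac n{|t|},\qquad \|q_n-U_{\mathbf y}\|_\infty\asymp\min\Big(1,\frac{n^2}{|t|}\log\frac{|t|}n\Big). \tag{30}$$
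*Moreover, the following hold along any sequence of pairs $(n,t)$.*

1. *The function $q_n(\cdot,t)$ is uniformly $o(1)$-close to a sum of $n$ profiles $\pm2\,\mathrm{sech}\,2(x-z_j)$, with mutual distances tending to infinity, if and only if $|t|/n\to\infty$.*
2. *If $|t|\ge Kn$, then $\|q_n-U_{\mathbf y}\|_\infty\to0$ if and only if $|t|/(n^2\log n)\to\infty$.*

*Proof.* Replacing $\kappa_j$ by $1$ changes the $j$th term in (23) by $O\big((n/|t|)e^{-|x-x_j|}\big)$. This gives the first upper bound in (30). At $x=x_1$, the gaps $x_{j+1}-x_j\ge\Lambda$ give
$$q_n-U_{\mathbf x}=2\varepsilon_1(\kappa_1-1)+O(n^2/t^2).$$
The first lower bound now follows from (22), since $\nu_1=n-1$.

By (26), both $|x_1-y_1|$ and $\max_j|x_j-y_j|$ are of exact order $n^2\Lambda/|t|$. The gaps of $\mathbf y$ equal $\log(8|t|/\sqrt{j(n-j)})\ge\Lambda$. Hence $\|U_{\mathbf x}-U_{\mathbf y}\|_\infty\le C\min(1,n^2\Lambda/|t|)$.

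At the point $\min(x_1,y_1)-1$, the first terms of $U_{\mathbf x}$ and $U_{\mathbf y}$ differ by at least $c\min(1,|x_1-y_1|)$. All other terms sum to $O(e^{-2\Lambda})$. For large $K$, this remainder and the error $O(n/|t|)$ in the first part of (30) are negligible compared with $\min(1,n^2\Lambda/|t|)$. This proves the second part of (30).

For statement 2, put $\tau=|t|/n\ge K$. Then $n\log\tau/\tau\to0$ if and only if $\tau/(n\log n)\to\infty$.

Sufficiency in statement 1 follows from (24) and (30). For necessity, note that on $|w|=\frac12$ the point $\lambda=(1+w)/(1-w)$ has $\mathrm{Re}\,\lambda\ge\frac13$ and $|\lambda|\le3$. Cauchy's estimates for the entries of $e^{\theta(A)}$ give
$$\|\Gamma\|_2\le2^ne^{-2|x|/3+54|t|}\qquad(x\le0).$$
The same bound holds for $\|\Gamma^{-1}\|_2$ when $x\ge0$. By (7), $|q_n|<1$ for $|x|\ge C(n+|t|)$, at every time $t$. All $n$ centres $z_j$ must therefore eventually lie in $|x|\le C(n+|t|)$. Their smallest gap is then $O(1+|t|/n)$, which forces $|t|/n\to\infty$. ∎

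**Remark (arbitrary eigenfunction phases).** The general family of $n$-positons is obtained by adding a real polynomial $\omega=\sum_{k<n}\omega_k(\lambda-1)^k$ to $\theta$. A translation of $x$ and $t$ removes $\omega_0$ and $\omega_1$. The only change in (9) is then that $\psi$ becomes $\psi+u\omega$. This polynomial still lies in $\Psi$ if $|t|\ge\sum_k k|\omega_k|$. The proofs of (22)–(24) and (26) need only (10) and (13). So these four statements hold for the whole family when $|t|\ge\max(Kn,\sum_kk|\omega_k|)$.

## 4 Summary and discussion

The $n$-positon of the focusing mKdV equation has been decomposed into $n$ solitons, with constants independent of $n$. The results relate to earlier work as follows.

1) For $n=2$ and $n=3$, Eq. (20) gives the phase shifts $\frac14\ln(64t^2)$ and $\frac14\ln(1024t^4)$ of [1]. The theorem proves those decompositions, once the alternating signs $\varepsilon_j$ are inserted in the formulas displayed there. It also extends them to every order.

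2) The fixed-order logarithmic law is not new; see [3–6]. The new results are the uniform error bound (23), the convergent expansion (21) on the range $|t|\ge Kn$, and the sharp thresholds. For $n\ll|t|\lesssim n^2\log n$, the positon has already separated into solitons, but the logarithmic law misplaces the outer ones by a distance that does not tend to zero. Equation (21) locates them throughout this range.

3) The far-field formulas of [8] concern the NLS equation, at fixed $(x/n,t/n)$ away from the boundary curves. For the mKdV equation with $|t|/n\ge K$ fixed, Eq. (23) has error $O(1/n)$ on the whole line, including both edges of the wave train. It remains valid as $|t|/n\to\infty$ at any rate. Large-order mKdV solitons are also the subject of work announced by Bilman and Schmidt, of which only the title was available to me.

4) The first matrix in (15) is a Lax matrix of Ruijsenaars–Schneider type [9,10], and the commutator in (5) is analogous to the string equation of matrix models. The step that yields uniformity in $n$ is their combination in the self-improving estimate (14).

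The constant $K$ has not been optimized, and no asymptotic formula is claimed for $|t|<Kn$. It would be of interest to find the exact domain of convergence of (21), and to extend the method to complex eigenvalues.
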